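\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\G}{\mathcal G}
\newcommand{\ca}{\operatorname{\mathsf{ca}}}
\newcommand{\db}{\operatorname{\mathsf{D^b}}}
\newcommand{\ds}{\operatorname{\mathsf{D_{sg}}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\Ext}{\operatorname{\mathsf{Ext}}}
\newcommand{\Tor}{\operatorname{\mathsf{Tor}}}
\newcommand{\ann}{\operatorname{\mathsf{ann}}}
\newcommand{\sing}{\operatorname{\mathsf{Sing}}}
\newcommand{\kos}{\operatorname{\mathsf{K}}}
\newcommand{\h}{\operatorname{\mathsf{H}}}
\newcommand{\syz}{\mathsf{\Omega}}
\newcommand{\lten}{\otimes^{\mathbf L}}
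\def\mod{\operatorname{\mathsf{mod}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Relative annihilators, derived and singularity categories]{Relative cohomology annihilators and the dimensions of derived and singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative noetherian ring.
We prove that $\db(R)$ has finite dimension if and only if $\mod R$ has a strong generator, if and only if for every prime ideal $\p$ there is an $n$ such that a single element outside $\p$ kills all the change of rings maps $\Ext^n_{R/\p}(M,N)\to\Ext^n_R(M,N)$.
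These conditions force the singularity category $\ds(R)$ to have finite dimension.
We prove the converse for local rings whose formal fibres over singular primes are complete intersections, and so for all quotients of regular local rings.
In general the converse is false: we construct a one-dimensional Gorenstein local ring with $\dim\ds(R)<\infty$ and $\dim\db(R)=\infty$.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a commutative noetherian ring.
There are three standard ways of saying that the finitely generated $R$-modules are controlled by one of them.
The module category $\mod R$ may have a strong generator in the sense of Iyengar and Takahashi \cite{IT}; the bounded derived category $\db(R)$ may have finite dimension in the sense of Rouquier \cite{R}; or the singularity category $\ds(R)$ may have finite dimension.
Each property implies the next.
All three are related to the {\em cohomology annihilator} $\ca(R)$, the ideal of elements that kill $\Ext_R^n(M,N)$ for some $n$ and all $M,N\in\mod R$.

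Bahlekeh, Hakimian, Salarian and Takahashi \cite[Theorem 3.2]{BHST} made this relation exact for a local ring $(R,\m)$ with an isolated singularity.
They showed that $\ca(R)$ is $\m$-primary precisely when high syzygies are built from syzygies of the residue field in a bounded number of extensions.
They also showed that $\db(R)$ and $\ds(R)$ then have finite dimension, and that the converse holds if $R$ is Gorenstein.
The isolated case is now well understood without the Gorenstein assumption.
Dey, Liu, Mifune and Otake \cite[Theorem 1.1]{DLMO} characterized finiteness of $\dim\ds(R)$ in this case by the annihilator of $\ds(R)$.
The recent preprint \cite{P} shows that the thick subcategory of $\ds(R)$ generated by the residue field has finite dimension exactly when the completion $\widehat R$ is an isolated singularity.

For an arbitrary singular locus, Aoki \cite{A} proved that $\dim\db(R)<\infty$ when $R$ is quasi-excellent of finite Krull dimension.
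Elagin and Lunts \cite[Theorem 5]{EL} proved that a domain with $\dim\db(R)<\infty$ has $\ca(R)\ne0$.
Building on \cite{IT}, Dey, Lank and Takahashi \cite[Theorem A]{DLT} showed that $\ca(R/\p)\ne0$ for all primes $\p$ if and only if all the $\mod R/\p$ have strong generators, if and only if all the $\db(R/\p)$ have finite dimension.
These conditions concern all quotients of $R$ at once.
They are sufficient for $\mod R$ to have a strong generator, but not necessary; see Remark \ref{weaker}.

The purpose of this paper is to determine what becomes of the theorem of \cite{BHST} when the isolated singularity hypothesis is dropped.
We introduce an ideal $\ca(R,\p)\supseteq\p$, which annihilates the change of rings maps from $\Ext_{R/\p}$ to $\Ext_R$ in high degrees.
Our first result, Theorem \ref{main}, holds for every commutative noetherian ring, local or not.
It says that $\db(R)$ has finite dimension if and only if $\mod R$ has a strong generator, if and only if $\ca(R,\p)\ne\p$ for all primes $\p$.

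It is natural to expect that, in finite Krull dimension, finiteness of $\dim\ds(R)$ is a fourth equivalent condition.
In Theorem \ref{sg} we prove this for local rings whose formal fibres over singular primes are complete intersections.
This class contains all local isolated singularities and all quotients of regular local rings, and no Gorenstein hypothesis is needed.
However, the expectation is wrong in general.
Theorem \ref{example} gives a Gorenstein local ring of dimension one with
$$
\dim\ds(R)<\infty\qquad\text{and}\qquad\dim\db(R)=\infty.
$$
Thus the Gorenstein equivalence of \cite{BHST} breaks down as soon as the singular locus is a curve, and the complete intersection fibres in Theorem \ref{sg} cannot be replaced by Gorenstein fibres.

Several of our methods have precedents.
The proof of Theorem \ref{main} adapts the ghost argument of \cite{EL} and the noetherian induction of \cite{IT,DLT}.
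Restricting the shifts of a generator is a theme of Neeman's work \cite{Ne}.
Cohomology operators were used to bound dimensions from below by Bergh, Iyengar, Krause and Oppermann \cite{BIKO}.
The way we obtain a noetherian ring with prescribed completion is modelled on Ferrand and Raynaud \cite{FR}.

\section{Basic definitions}

Here we fix notation and introduce the relative annihilator.

\begin{conv}
Rings are commutative and noetherian, and modules are finitely generated, unless the context says otherwise.
Complexes are graded homologically, so $M[i]$ has its homology in degree $i$.
We write $\tau_{\le i}X$ and $\tau_{[a,b]}X$ for the truncations that retain the homology of $X$ in the indicated degrees.
The Koszul complex of an element $f$ on $X$ is $\kos(f,X)$.
\end{conv}

\begin{dfn}
(1) For a module $G$, let $|G|_n$ consist of the direct summands of modules having a filtration of length $n$ whose subquotients are direct summands of finite direct sums of copies of $G$.
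We call $G$ a {\em strong generator} of $\mod R$ if there are $s$ and $n$ such that $\syz^s(\mod R)\subseteq|G|_n$, where $\syz^s$ denotes $s$-th syzygies.\\
(2) For classes $\mathcal X,\mathcal Y$ in a triangulated category $\mathcal T$, let $\mathcal X*\mathcal Y$ consist of the objects $E$ in exact triangles $X\to E\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$.
This operation is associative.
If $\G$ is the class of finite direct sums of shifts of $G$, then $\langle G\rangle_n$ consists of the direct summands of objects of $\G*\cdots*\G$ ($n$ factors), and $\thick G=\bigcup_n\langle G\rangle_n$.
The {\em dimension} of $\mathcal T$ is the infimum of the $n$ such that $\mathcal T=\langle G\rangle_{n+1}$ for some $G$.\\
(3) The {\em singularity category} is $\ds(R)=\db(R)/\thick R$.
\end{dfn}

\begin{rem}\label{standard}
(1) A complex in $\db(R)$ is built from its homology modules, and every object of $\ds(R)$ is a shift of a module.
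So a generator of either category may be taken to be a module.\\
(2) We shall use the ghost lemma; see \cite[Lemma 4.11]{R}.
Let $\G$ be any class of objects, and let $g_1,\dots,g_n$ be composable morphisms with $\Hom(X,g_r)=0$ for all $X\in\G$ and all $r$.
Then $\Hom(X,g_n\cdots g_1)=0$ whenever $X$ is a direct summand of an object of $\G*\cdots*\G$ ($n$ factors).
\end{rem}

\begin{dfn}
Let $I$ be an ideal of $R$.\\
(1) Let $\ca^n(R,I)$ be the ideal of elements of $R$ that annihilate the image of
$$
\Ext^n_{R/I}(M,N)\longrightarrow\Ext^n_R(M,N)
$$
for all $M,N\in\mod R/I$.
The {\em relative cohomology annihilator} is $\ca(R,I)=\bigcup_n\ca^n(R,I)$.
It contains $I$ and $\ca(R)$, and $\ca(R,0)=\ca(R)$.\\
(2) A projective resolution $P$ of $M\in\mod R/I$ over $R/I$ gives exact triangles
$$
P_{<n}\longrightarrow M\xrightarrow{\ \eta^n_M\ }\syz^n_{R/I}M[n]\longrightarrow P_{<n}[1].
$$
We always regard $\eta_M^n$ as a morphism {\em in $\db(R)$}.
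\end{dfn}

\begin{rem}\label{eta}
Every class in $\Ext^n_{R/I}(M,N)$ is the canonical map $M\to\syz_{R/I}^nM[n]$ followed by a homomorphism.
Hence $a\eta^n_M=0$ if and only if $a$ kills the image of $\Ext^n_{R/I}(M,N)$ in $\Ext_R^n(M,N)$ for all $N$, and $\ca^n(R,I)=\bigcap_M\ann_R\eta^n_M$.
In particular, if $a\eta^n_{M'}=0$, then $a\eta^n_M\varphi=0$ for every homomorphism $\varphi:M'\to M$ of $R/I$-modules.
Up to sign, $\eta^{m+n}_M$ is the composite of $\eta^n_M$ and $\eta^m_{\syz^n_{R/I}M}[n]$, so the ideals $\ca^n(R,I)$ increase with $n$.
The formation of $\eta^n_M$ and of its annihilator commutes with flat base change.
\end{rem}

\section{Relative annihilators and finiteness of derived dimension}

In this section we characterize the rings for which $\db(R)$ has finite dimension.
The starting point is that only finitely many shifts of a generator are relevant for building a module.

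\begin{lem}\label{window}
Let $G$ and $M$ be modules with $M\in\langle G\rangle_n$ in $\db(R)$.
Let $\G$ be the class of finite direct sums of the $G[i]$ with $|i|\le n-1$.
Then $M$ is a direct summand of an object of $\G*\cdots*\G$ {\rm(}$n$ factors{\rm)}.
\end{lem}

\begin{proof}
Let $M$ be a summand of $X\in X_1*\cdots*X_n$, where each $X_j$ is a finite direct sum of shifts $G[i]$.
Write $X_j=H_j\oplus B_j\oplus L_j$, where the three summands collect the shifts with $i\ge j$, with $j-n\le i<j$, and with $i<j-n$, respectively.
Then
$$
X\in H_1*B_1*L_1*\cdots*H_n*B_n*L_n.
$$
If $\Hom(Y,Y'[1])=0$, then $Y'*Y\subseteq Y*Y'$, and $\Hom(G[i],G[i'+1])=0$ for $i'\le i-2$.
So for $j'<j$ we may move $H_j$ to the left of $B_{j'}$ and $L_{j'}$, and $B_j$ to the left of $L_{j'}$.
It follows that $X\in H*B*L$, where $B\in B_1*\cdots*B_n\subseteq\G*\cdots*\G$, the homology of $H$ lies in positive degrees, and that of $L$ lies in negative degrees.

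Take triangles $X'\to X\to L$ and $H\to X'\to B$.
Since $\Hom(M,L)=0$, the inclusion $M\to X$ factors through $X'$, so $M$ is a summand of $X'$.
Since $\Hom(H,M)=0$, the projection $X'\to M$ factors through $B$, so $M$ is a summand of $B$.
\end{proof}

The next result turns annihilation of individual modules into uniform annihilation.

\begin{prop}\label{uniform}
Suppose that $\dim\db(R)<\infty$.
Let $I$ be an ideal and $\Sigma$ a multiplicatively closed subset of $R$.
Assume that for each $N\in\mod R/I$ there are $m\ge1$ and $\sigma\in\Sigma$ with $\sigma\eta^m_N=0$.
Then $\ca(R,I)\cap\Sigma\ne\emptyset$.
\end{prop}

\begin{proof}
Write $\db(R)=\langle G\rangle_n$ with $G$ a module, and set $G_l=\syz_R^lG\otimes_RR/I$.
For $N\in\mod R/I$, every morphism $G\to N[l]$ with $l\ge0$ factors as
\begin{equation}\label{factor}
G\longrightarrow G_l[l]\xrightarrow{\ \varphi[l]\ }N[l]
\end{equation}
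for some homomorphism $\varphi$ of $R/I$-modules.
Put $j_0=0$.
For $r=1,\dots,n$ in turn, choose $m_r\ge1$ and $\sigma_r\in\Sigma$ such that $\sigma_r\eta^{m_r}_{G_l}=0$ for $0\le l\le j_{r-1}+n-1$, and put $j_r=j_{r-1}+m_r$.

Let $M\in\mod R/I$, and set $M_r=\syz^{j_r}_{R/I}M$.
Consider the morphisms
$$
g_r=\sigma_r\eta^{m_r}_{M_{r-1}}[j_{r-1}]:M_{r-1}[j_{r-1}]\longrightarrow M_r[j_r].
$$
By \eqref{factor} and Remark \ref{eta}, $\Hom(G[i],g_r)=0$ for all $i\ge1-n$.
Lemma \ref{window} and the ghost lemma give $g_n\cdots g_1=0$, that is, $\sigma_1\cdots\sigma_n\eta^{j_n}_M=0$.
Neither $j_n$ nor the $\sigma_r$ depend on $M$, so $\sigma_1\cdots\sigma_n\in\ca^{j_n}(R,I)$.
\end{proof}

For the opposite direction we need a relative form of the Koszul argument of \cite[Remark 2.12]{IT}.

\begin{lem}\label{cone}
Let $M\in\mod R/I$ and $f\in R$ satisfy $f\eta^n_M=0$.
Then $M$ is a direct summand of an object of $\langle R/I\rangle_n*\kos(f,M)$ in $\db(R)$.
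\end{lem}

\begin{proof}
Write the triangle defining $\eta=\eta_M^n$ as
$$
P\xrightarrow{\iota}M\xrightarrow{\eta}N\xrightarrow{\delta}P[1],\qquad P\in\langle R/I\rangle_n,
$$
and let $q:M\to\kos(f,M)$ be the canonical map.
As $\eta f=0$, we have $\eta=\varphi q$ for some $\varphi$.
Complete $\delta\varphi$ to a triangle
$$
P\xrightarrow{\iota'}Y\xrightarrow{\pi}\kos(f,M)\xrightarrow{\delta\varphi}P[1].
$$
There is a morphism $\beta:Y\to M$ with $\beta\iota'=\iota$ and $\eta\beta=\varphi\pi$.
Since $\delta\varphi q=0$, we can write $q=\pi\alpha$.
Then $\eta(1-\beta\alpha)=0$, so $1-\beta\alpha=\iota\gamma$ for some $\gamma$, and $\beta(\alpha+\iota'\gamma)=1$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{main}
The following are equivalent for any commutative noetherian ring $R$.
\begin{enumerate}[\rm(1)]
\item $\mod R$ has a strong generator.
\item $\db(R)$ has finite dimension.
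\item $\ca(R,\p)\ne\p$ for every prime ideal $\p$ of $R$.
\end{enumerate}
More precisely, if $\db(R)=\langle G\rangle_n$ for a module $G$, then
$$
\textstyle\syz^{n-1}(\mod R)\subseteq{\left|R\oplus\bigoplus_{i=0}^{2n-2}\syz^iG\right|}_n.
$$
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2):
If $\syz^s(\mod R)\subseteq|G|_n$, then $\mod R\subseteq\langle G\oplus R\rangle_{n+s}$.
A bounded complex is an extension of two complexes with zero differential, formed by its cycles and its boundaries.
Hence
\begin{equation}\label{double}
\mod R\subseteq\langle G'\rangle_m\quad\text{implies}\quad\db(R)=\langle G'\rangle_{2m},
\end{equation}
and (2) follows.

(2) $\Rightarrow$ (1):
We prove the last assertion of the theorem.
Put $s=n-1$.
If $X\in\db(R)$ has homology in degrees at most $s$ and projective resolution $P$, let $\syz^sX$ be the cokernel of $P_{s+1}\to P_s$.
Up to projective summands this is well defined and additive, and $\syz^s(G[i])=\syz^{s-i}G$ for $i\le s$.
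A triangle $X\to Y\to Z$ of such complexes is represented by a degreewise split exact sequence of resolutions.
As $\h_{s+1}(Z)=0$, it yields an exact sequence $0\to\syz^sX\to\syz^sY\to\syz^sZ\to0$.
Now apply $\syz^s$ to the triangles provided by Lemma \ref{window}.

(2) $\Rightarrow$ (3):
An $R/\p$-module $N$ is free at $\p$, so $\eta^1_N$ is killed by an element outside $\p$.
Apply Proposition \ref{uniform} with $I=\p$ and $\Sigma=R\setminus\p$.

(3) $\Rightarrow$ (2):
Call an ideal $I$ {\em good} if $\mod R/I\subseteq\langle G\rangle_m$ in $\db(R)$ for some $G$ and $m$.
By \eqref{double} it is enough to show that all ideals are good.
Suppose that $I$ is maximal among the ideals that are not.
If $x,y\notin I$ and $xy\in I$, then each $M\in\mod R/I$ is an extension of $M/xM$ by $xM$.
These modules are killed by the good ideals $I+(x)$ and $I+(y)$, so $I$ would be good.
Thus $I$ is prime.
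Choose $f\in\ca^n(R,I)\setminus I$, and let $\mod R/(I+(f))\subseteq\langle G\rangle_m$.
For $M\in\mod R/I$, the two homology modules of $\kos(f,M)$ are killed by $I+(f)$.
Lemma \ref{cone} gives $M\in\langle R/I\oplus G\rangle_{n+2m}$, a contradiction.
\end{proof}

Relative annihilators behave well under completion.
For $I=0$, compare \cite[Theorem 4.5]{BHST} and \cite[Lemma 2.2]{K}; reduction to modules of finite length is also the approach of \cite{P}.

\begin{prop}\label{completion}
Let $(R,\m)$ be local with completion $S$.
Then $\ca^n(R,I)=\ca^n(S,IS)\cap R$ for every ideal $I$ and every $n$.
\end{prop}

\begin{proof}
The inclusion $\supseteq$ follows from faithful flatness.
Let $a\in\ca^n(R,I)$, let $M,N\in\mod S/IS$, and let $\xi\in\Ext^n_{S/IS}(M,N)$.
Fix $r\ge1$.
The module $N/\m^rN$ has an injective resolution over $S/IS$ by $\m$-power torsion modules, and a map from $M$ to such a module kills $\m^sM$ for some $s$.
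So the image of $\xi$ in $\Ext^n_{S/IS}(M,N/\m^rN)$ comes from $\Ext^n_{S/IS}(M/\m^sM,N/\m^rN)$.
For modules of finite length, completion does not change the $\Ext$ modules over $R/I$ or over $R$.
Therefore $a\xi$ maps to zero in $\Ext_S^n(M,N/\m^rN)$.

Take a free resolution $P$ of $M$ over $S$, and represent the image of $a\xi$ in $\Ext^n_S(M,N)$ by a cocycle $c\in\Hom_S(P_n,N)$.
We have shown that $c$ is a coboundary modulo $\m^r\Hom_S(P_n,N)$ for every $r$.
By Krull's intersection theorem, $c$ is a coboundary.
\end{proof}

\begin{rem}\label{weaker}
If $\ca(R/\p)\ne0$, then $\ca(R,\p)\ne\p$.
Thus Theorem \ref{main} contains the sufficient condition of \cite{DLT}, and it applies to more rings.
For example, let $(V,tV)$ be a discrete valuation ring of characteristic $p$ with an element $a\in tV$ that is a $p$-th power in $\widehat V$ but not in $V$; see \cite[Appendix, Example 3]{Na}.
Put $R=V[x]_{(t,x)}$ and $\p=(x^p-a)$.
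Then $\ca(R,\p)=R$, as $R$ is regular.
The completion of $R/\p$ is singular at its minimal prime, so $\ca(R/\p)=0$ by Proposition \ref{completion}.
\end{rem}

\section{Singularity categories and formal fibres}

This section passes from $\ds(R)$ back to $\db(R)$ for local rings.
We first describe, for a flat homomorphism, when the morphisms $\eta^n$ vanish on the closed fibre.

\begin{lem}\label{fibre}
Let $(R,\m,k)$ be local, let $R\to T$ be flat, and put $F=T/\m T$.
\begin{enumerate}[\rm(1)]
\item
An $F$-module $N$ lies in $\thick F\subseteq\db(T)$ if and only if $\eta^n_N=0$ in $\db(T)$ for some $n$.
\item
For each prime $\q\supseteq\m T$ of $T$, suppose that the residue field of $B=\widehat{T_\q}$ lies in $\thick(B/\m B)\subseteq\db(B)$.
Then every $F$-module lies in $\thick F\subseteq\db(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The `if' part is Lemma \ref{cone} with $f=1$.
For the converse, note that $\syz^l_TF=\syz^l_Rk\otimes_RT$ becomes a free $F$-module modulo $\m$.
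By \eqref{factor}, we get $\Hom(F[i],\eta^1_{N'})=0$ for all $i$ and all $F$-modules $N'$.
If $N\in\langle F\rangle_n$, then $\eta^n_N=0$ by the ghost lemma.

(2) Otherwise choose an ideal $\q\supseteq\m T$ maximal with $\mod T/\q\not\subseteq\thick F$.
It is prime, by the argument used in the proof of Theorem \ref{main}.
Let $N\in\mod T/\q$ and $B=\widehat{T_\q}$.
Then $N\otimes_TB$ is a vector space over the residue field of $B$.
By (1), applied to $B$, some $\eta^n_N$ vanishes after tensoring with $B$.
Hence $f\eta^n_N=0$ for some $f\notin\q$.
The homology of $\kos(f,N)$ is killed by $\q+(f)$, so $\kos(f,N)\in\thick F$.
Lemma \ref{cone} gives $N\in\thick F$, a contradiction.
\end{proof}

We shall use Eisenbud's operators \cite[Section 1]{E} in the following form.

\begin{dfn}
Let $S=Q/J$ and $\zeta\in\Hom_S(J/J^2,S)$.
Given a complex $P$ of free $S$-modules, lift it to a graded free $Q$-module $\widetilde P$ with an endomorphism $\widetilde\partial$ lifting the differential.
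Then $\widetilde\partial^2$ induces a map $P\to J/J^2\otimes_SP$.
Composing it with $\zeta\otimes1$ gives a chain map $\chi_\zeta:P\to P[2]$.

If $\widetilde\alpha$ lifts a chain map $\alpha:P\to P'$, then $\sigma=\widetilde\partial\widetilde\alpha-\widetilde\alpha\widetilde\partial$ takes values in $J\widetilde P'$, and $\widetilde\partial^2\widetilde\alpha-\widetilde\alpha\widetilde\partial^2=\widetilde\partial\sigma+\sigma\widetilde\partial$.
So, up to homotopy, $\chi_\zeta$ commutes with chain maps and does not depend on the lifting.
It defines a natural transformation $X\to X[2]$ on $\db(S)$ that commutes with shifts.
It is $S$-linear in $\zeta$ and compatible with flat base change in $Q$.
\end{dfn}

Let $R$ be local with completion $S$.
We write $S=Q/J$, where $Q$ is a power series ring over a Cohen ring.
Here a Cohen ring is a field of characteristic zero, or a complete discrete valuation ring whose maximal ideal is generated by a prime number.

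\begin{lem}\label{dichotomy}
In this notation, let $\q=\fQ/J$ be a prime of $S$, and put $\p=\q\cap R$.
Let $(B,\fb,\kappa)$ be the completion of $S_\q$, and suppose that $F=B/\p B$ is a complete intersection.
Let $G$ be an $R$-module.
Then at least one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\kappa\in\thick F$ in $\db(B)$.
\item There are $\zeta\in\Hom_S(J/J^2,S)$ and $h\in J\cap\fQ^2$ such that $\chi_\zeta$ vanishes on $\widehat G$ and $\zeta(h)\notin\q$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{AFH}, the map $R_\p\to B$ factors as $R_\p\to B'\to B$, where $(B',\fb')$ is a complete local ring, flat over $R_\p$ with regular closed fibre, and $B'\to B$ is surjective.
The kernel of $B'/\p B'\to F$ is generated by a regular sequence.
Since $B$ is flat over $R_\p$, any lift $h_1,\dots,h_c$ of this sequence generates the kernel $\mathfrak h$ of $B'\to B$.
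It is regular on $B'$ by \cite[Corollary to Theorem 22.5]{M}.

Suppose first that the $h_i$ are linearly independent in $\fb'/\fb'^2$.
As $B'/\p B'$ is regular, we have $\kappa\in\thick(B'/\p B')$ in $\db(B')$.
Hence $\kappa\lten_{B'}B\in\thick F$.
To obtain (a), it suffices to show that $\kappa$ is a summand of $\kappa\lten_{B'}B$ in $\db(B)$, and by induction we may assume $c=1$.
Then $\kappa\lten_{B'}B$ is the complex $\fb'/h_1\fb'\to B$.
The sequence
$$
0\to\kappa\xrightarrow{h_1}\fb'/h_1\fb'\to\fb\to0
$$
splits because $h_1\notin\fb'^2$.
So this complex is isomorphic to $\kappa\oplus\kappa[1]$.

In the remaining case we change the generators of $\mathfrak h$ so that $h_1\in\fb'^2$.
Let $Q'$ be the completion of $Q_\fQ$.
It is an unramified complete regular local ring, and so a power series ring over a Cohen ring \cite[Theorem 29.7]{M}.
A local homomorphism from a Cohen ring lifts along any surjection of complete local rings \cite[$0_{\rm IV}$, 19.8.6]{EGA}.
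Therefore $Q'\to B$ lifts to a local homomorphism $\pi:Q'\to B'$.
The $B$-module $\mathfrak h/\mathfrak h^2$ is free on the $h_i$.
For $x\in JQ'$, let $\zeta'(x)\in B$ be the coefficient of $h_1$ in $\pi(x)$.
This defines an element
$$
\zeta'\in\Hom_B(JQ'/J^2Q',B)=\Hom_S(J/J^2,S)\otimes_SB.
$$
A lifting of a complex to $Q'$ induces one to $B'$.
So $\chi_{\zeta'}$ is the operator for $B'\to B$ attached to the coefficient of $h_1$.
It vanishes on $G\otimes_RB$, since a free resolution of this module lifts to a complex over $B'$.

Write $h_1=\sum a_ib_i$ with $a_i,b_i\in\fb'$.
Choose $a_i',b_i'\in\fQ Q'$ having the same images in $B$ as $a_i,b_i$, and put $x=\sum a_i'b_i'$.
Then $\pi(x)\equiv h_1$ modulo $\fb'\mathfrak h$.
Thus $\zeta'(x)$ is a unit, and $x$ lies in $JQ'\cap\fQ^2Q'=(J\cap\fQ^2)Q'$.

Let $Z$ be the kernel of the linear map $\Hom_S(J/J^2,S)\to\Ext^2_S(\widehat G,\widehat G)$ sending $\zeta$ to $\chi_\zeta$.
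By flatness, $\zeta'\in Z\otimes_SB$.
Hence the elements $\zeta(h)$, for $\zeta\in Z$ and $h\in J\cap\fQ^2$, generate the unit ideal of $B$.
This proves (b).
\end{proof}

The following theorem extends the last implication of \cite[Theorem 3.2]{BHST} to singular loci of any dimension.

\begin{theorem}\label{sg}
Let $R$ be a local ring.
Consider the following four conditions.
\begin{enumerate}[\rm(1)]
\item $\mod R$ has a strong generator.
\item $\db(R)$ has finite dimension.
\item $\ca(R,\p)\ne\p$ for every prime ideal $\p$ of $R$.
\item $\ds(R)$ has finite dimension.
\end{enumerate}
They are equivalent if the formal fibre of $R$ over each $\p\in\sing R$ is locally a complete intersection.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, only (4) $\Rightarrow$ (3) needs proof.
Let $S=Q/J$ be the completion of $R$, as above, and let $\ds(R)=\langle G\rangle_n$ with $G$ a module.
Every $S$-module of finite length is extended from $R$, so it lies in $\langle\widehat G\rangle_n$ in $\ds(S)$.

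Fix a prime $\p$ of $R$.
We claim that, for every prime $\q$ of $S$ lying over $\p$, the residue field $\kappa$ of $B=\widehat{S_\q}$ lies in $\thick(B/\p B)$.
Granting this, apply Lemma \ref{fibre} to $R_\p\to S\otimes_RR_\p$.
It shows that for each $N\in\mod S/\p S$, some $\eta^m_N$ is killed by an element of $R\setminus\p$.
As $S$ is excellent, $\dim\db(S)<\infty$ by \cite{A}.
Proposition \ref{uniform} shows that $\ca(S,\p S)$ meets $R\setminus\p$, and Proposition \ref{completion} gives (3).

Suppose that the claim fails at $\q$.
Then $\q$ is not maximal, since otherwise $B/\p B=\kappa$.
Also $B$ is singular, since otherwise $\eta^m_\kappa=0$ for large $m$ and Lemma \ref{fibre}(1) would apply.
We choose an element $s\in S\setminus\q$ and a natural transformation $\chi:X\to X[d]$ on $\db(S)$ as follows.
\begin{enumerate}[\rm(i)]
\item
If $R_\p$ is regular, then some syzygy of $G$ is free at $\p$.
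Choose $s\in R\setminus\p$ such that multiplication by $s$ on this syzygy factors through a free module.
Let $d=0$, and let $\chi$ be multiplication by $s$.
\item
If $R_\p$ is singular, take $\zeta$ and $h$ from Lemma \ref{dichotomy}(b).
Let $s=\zeta(h)$, $d=2$ and $\chi=\chi_\zeta$.
\end{enumerate}
In both cases $\chi$ acts as zero on $\Tor^S_i(\widehat G,-)$ for all large $i$.

Choose a nonunit $t\in S\setminus\q$, and a prime $\fr\supseteq\q$ that is maximal among those not containing $st$.
Every nonzero prime of the local domain $V=S/\fr$ contains $st$, so $\dim V=1$.
Let $v$ be the discrete valuation defined by the normalization of $V$.
Then $v(s)<\infty$ and $0<v(t)<\infty$.

The functor
$$
\textstyle X\longmapsto\prod_{i\ge0}\Tor_i^S(X,V)\big/\bigoplus_{i\ge0}\Tor_i^S(X,V)
$$
is homological on $\db(S)$ and kills perfect complexes, so it factors through $\ds(S)$.
It carries a natural endomorphism induced by $\chi$, which is zero on all shifts of $\widehat G$.
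By induction on $n$, the $n$-th power of this endomorphism is zero on $\langle\widehat G\rangle_n$.
In particular, for each $a\ge1$, the map $\chi^n$ kills $\Tor_i^S(V/t^aV,V)$ for $i\gg0$.
Put $T_i=\Tor_i^S(V,V)$.
Since $T_i/t^aT_i$ embeds in $\Tor^S_i(V/t^aV,V)$ compatibly with $\chi$, we obtain
\begin{equation}\label{divisible}
\chi^n(T_i)\subseteq t^aT_{i-nd}\qquad\text{for all }i\ge i_0(a).
\end{equation}
We show that this forces $n\,v(s)\ge a\,v(t)$.
As $a$ is arbitrary, this is the desired contradiction.

In case (i), the ring $S_\fr$ is singular because $S_\q$ is.
So every $T_i$ has positive rank over $V$, and therefore maps onto a nonzero ideal $\mathfrak a$ of $V$.
For $i\ge i_0(a)$ we get $s^n\mathfrak a\subseteq t^a\mathfrak a$, which gives the inequality.

In case (ii), let $b_1,\dots,b_r$ generate the preimage of $\fr$ in $Q$, and write $h=\sum a_ib_i$ with the $a_i$ in this preimage.
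Form Tate's complex \cite{T}
$$
P=S\langle e_1,\dots,e_r;Y\rangle,\qquad\partial e_i=b_i,\qquad\textstyle\partial Y^{(j)}=\left(\sum a_ie_i\right)Y^{(j-1)},
$$
with exterior variables $e_i$ of degree one and a divided power variable $Y$ of degree two.
The same formulas define a lifting to $Q$, in which $\widetilde\partial^2Y^{(j)}=hY^{(j-1)}$.
Hence $\chi(Y^{(j)})=sY^{(j-1)}$.
The identity of $\h_0(P)=V$ lifts to a chain map from $P$ to a free resolution of $V$.
Each $Y^{(j)}$ is a cycle in $P\otimes_SV$, and so defines a class $y_j\in T_{2j}$.
These classes satisfy $y_0=1$ and $\chi(y_j)=sy_{j-1}$.
Applying \eqref{divisible} repeatedly, we find a constant $c$ such that
$$
s^{nm}=\chi^{nm}(y_{nm})\in t^{a(m-c)}V\qquad\text{for all }m\ge c.
$$
Taking values and letting $m$ grow gives $n\,v(s)\ge a\,v(t)$.
\end{proof}

We record two consequences.

\begin{cor}\label{regular}
The four conditions of Theorem \ref{sg} are equivalent for every quotient of a regular local ring.
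\end{cor}

\begin{proof}
The local rings of the formal fibres are closed fibres of flat local homomorphisms between regular local rings.
Such a fibre is a quotient of a regular local ring by a regular sequence.
\end{proof}

\begin{cor}\label{semilocal}
Let $R$ have finite Krull dimension and only finitely many singular maximal ideals $\m$.
Suppose that each of these $R_\m$ satisfies the hypothesis on formal fibres in Theorem \ref{sg}.
Then $\dim\ds(R)<\infty$ if and only if $\dim\db(R)<\infty$.
\end{cor}

\begin{proof}
Suppose that $\dim\ds(R)<\infty$, and fix a prime $\p$.
The functors $\ds(R)\to\ds(R_\m)$ are essentially surjective.
By Theorem \ref{sg}, for each singular $\m$ there is an element of $R\setminus\p$ whose image lies in $\ca(R_\m,\p R_\m)$.
Let $f$ be the product of these elements, and take $n>\dim R$ large enough.
For every $M\in\mod R/\p$, the morphism $f\eta^n_M$ vanishes at all maximal ideals.
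So $f\in\ca^n(R,\p)$, and Theorem \ref{main} applies.
The converse is clear.
\end{proof}

\begin{rem}
If $(R,\m)$ is an isolated singularity, the hypothesis of Theorem \ref{sg} holds, since the formal fibre over $\m$ is a field.
If moreover $\dim\db(R)<\infty$, then Proposition \ref{uniform}, with $I=0$ and $\Sigma=R\setminus\p$, shows that $\ca(R)$ lies in no prime $\p\ne\m$.
So the five conditions of \cite[Theorem 3.2]{BHST} are equivalent for all local rings.
In view of \cite{DLMO,P}, we make no claim of novelty for this special case.
\end{rem}

\section{A Gorenstein ring separating the two dimensions}

We now show that the hypothesis on formal fibres in Theorem \ref{sg} cannot be omitted.
We first write down a complete local ring $S$, and then find a subring having $S$ as its completion.

Let $k$ be a countable field, and put $V=k[[t]]$ and $K=V[1/t]$.
Set
$$
A=V[y]/(y^2),\qquad S_0=A[u]/(u^2),\qquad W_1=S_0/(u-ty),\qquad W_2=S_0/(y).
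$$
In $A[u]$ we have $u^2=(u-ty)(u+ty)$.
So in $S_0$ the annihilator of $u\mp ty$ is $(u\pm ty)$, and that of $y$ is $(y)$.
It follows that the symmetric form on $W=W_1\oplus W_2$ given by
$$
\beta\bigl((a,b),(a',b')\bigr)=aa'(u+ty)+bb'y
$$
induces an isomorphism $W\cong\Hom_{S_0}(W,S_0)$.
Define the commutative $S_0$-algebra
$$
S=S_0\oplus W\oplus S_0s,\qquad ww'=\beta(w,w')s,\qquad Ws=0,\qquad s^2=0.
$$
It is a local ring, free of rank $12$ over $V$, and its nilradical $\n$ satisfies $S/\n=V$.
The projection onto $S_0s$ gives an isomorphism $S\cong\Hom_{S_0}(S,S_0)$.
Since $S_0$ is Gorenstein, so is $S$.
Each of $S_0[1/t]$, $W_1[1/t]$ and $W_2[1/t]$ is free over $K[u]/(u^2)$.
Hence the annihilator of $u$ in $S_K=S[1/t]$ is $uS_K$.

\begin{lem}\label{ring}
There is a noetherian local subring $R$ of $S$, containing $t$ and $u$, whose completion is $S$.
Its nilradical $\p$ is prime, and satisfies $\p^2=0$ and $\p S_K=uS_K$.
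\end{lem}

\begin{proof}
Let $x_1,\dots,x_4$ be $y$, $s$ and the generators of $W_1$ and $W_2$.
Together with $u$ they generate $S$ as a $V$-algebra.
As $V$ is uncountable, it contains elements $\alpha_1,\dots,\alpha_4$ that are algebraically independent over $k(t)$.
The subring $k[t,\alpha_1+x_1,\dots,\alpha_4+x_4]$ of $S$ maps injectively to $S/\n$.
So its nonzero elements are units in $S_K$, and it generates a subfield $L$ of $S_K$.
Put
$$
\Lambda=L[u]\cong L[u]/(u^2)\qquad\text{and}\qquad R=\Lambda\cap S.
$$
Then $R[1/t]=\Lambda$.
The ring $S_K$ is free over $\Lambda$, because the annihilator of $u$ in $S_K$ is $uS_K$.
Approximating $\alpha_i$ by polynomials in $t$ shows that $x_i\in R+t^aS$ for all $a$, so $R+t^aS=S$.
Also $R\cap t^aS=t^aR$.
Thus $R/t^aR=S/t^aS$ for all $a$.

We check that $S$ is flat over $R$, using modules $N$ that need not be finitely generated.
If $tN=0$, then $\Tor^R_i(N,S)=\Tor_i^{R/tR}(N,S/tS)=0$ for $i>0$, since $t$ is a nonzerodivisor on $R$ and $S$.
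The vanishing extends to all $t$-power torsion modules.
It also holds if $t$ is invertible on $N$, as $S_K$ is flat over $\Lambda$.
For arbitrary $N$, the map $N\to N[1/t]$ has $t$-power torsion kernel and cokernel, and the vanishing follows.

An element of $R$ that is a unit of $S$ is not nilpotent.
So it is a unit of $\Lambda$, and hence of $R$.
Therefore $R$ is local and $R\to S$ is faithfully flat, which implies that $R$ is noetherian.
The equalities $R/t^aR=S/t^aS$ identify its completion with $S$.
Finally, $\p=u\Lambda\cap R$ has the stated properties.
\end{proof}

The core of the argument is that the modules $V/t^iV$ can be built in $\ds(S)$ in a bounded number of steps, from modules that are extended from $R$.
The shifts needed are unbounded, in contrast with Lemma \ref{window}.

\begin{prop}\label{small}
There is an integer $n$ such that $V/t^iV\in\langle S/uS\oplus k\rangle_n$ in $\ds(S)$ for all $i\ge1$.
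\end{prop}

\begin{proof}
Call a family of objects of $\db(S)$ {\em small} if its image in $\ds(S)$ lies in $\langle S/uS\oplus k\rangle_n$ for a single $n$.
Smallness is preserved under taking arbitrary shifts, finite direct sums and direct summands of members.
If two of the three terms in a family of exact triangles form small families, then so does the third.

We regard $S_0$-complexes as $S$-complexes through $S\to S_0$.
If $P$ is perfect over $S_0$, then $P\lten_{S_0}S$ is zero in $\ds(S)$, and it is filtered with subquotients $P$, $P\lten_{S_0}W$ and $P$.
This gives the following rule.
\begin{equation}\label{rule}
\begin{gathered}
\text{If a family $\{P\}$ of perfect $S_0$-complexes is small,}\\
\text{then so are $\{P\lten_{S_0}W_1\}$ and $\{P\lten_{S_0}W_2\}$.}
\end{gathered}
\end{equation}
For an $A$-complex $X$ and $\lambda\in\{0,t\}$, let $X^\lambda$ be the $S_0$-complex obtained by letting $u$ act as $\lambda y$.
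For instance, $A^0=S_0/(u)$ and $A^t=W_1$.

Let $N=\bigoplus_lN_l$ be a graded $V$-module with linear maps $b:N_l\to N_{l-1}$.
Let $\mathsf L(N)$ be the $A$-complex $A\otimes_VN$ with differential $y\otimes b$.
The functor $\mathsf L$ is exact, and as $V$-modules
$$
\h_l(\mathsf L(N))\cong\ker(b:N_l\to N_{l-1})\oplus\operatorname{coker}(b:N_{l+1}\to N_l).
$$
Define $U$ by $U_l=V$ for $l\ge0$ and $U_l=0$ for $l<0$, where $b:U_l\to U_{l-1}$ is the identity for $l\ge1$.
Let $U'\subseteq U$ be given by $U'_l=t^lV$ for $l\ge0$.
Put
$$
X=\mathsf L(U'),\qquad N^i=U/(U'+t^iU),\qquad Z_i=\mathsf L(N^i).
$$
Then $\mathsf L(U)\simeq V$ and $\mathsf L(U/t^iU)\simeq V/t^iV$, while $X$ is the complex $\cdots\xrightarrow{ty}A\xrightarrow{ty}A$ ending in degree $0$.
We have $N^i_l=V/t^{\min(l,i)}V$ for $l\ge0$.
So $\h_l(Z_i)\cong k$ for $1\le l\le i$, and all other homology of $Z_i$ vanishes.

\smallskip
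{\em Step 1. The families $\{Z_i^0\}$ and $\{Z_i^t\}$ are small.}
Let $C_0=(\cdots\xrightarrow{u}S_0\xrightarrow{u}S_0)$ be the free resolution of $A^0$, and put $C=C_0\otimes_{S_0}S$.
In $\ds(S)$ we have $\tau_{\le i}C\cong(S/uS)[i]$ for $i\ge0$.
Hence $\{\tau_{[2,i]}C\}$ is small.
The complexes $C_0$ and $C_0\otimes_{S_0}W_2$ have homology only in degree zero.
Therefore the natural maps of $S$-complexes
$$
C\longleftarrow C_0\otimes_{S_0}(W\oplus S_0s)\longrightarrow C_0\otimes_{S_0}W_1=X^t
$$
induce isomorphisms on homology in degrees at least $2$.
So $\{\tau_{[2,i]}X^t\}$ is small.

Now $X^t$ represents $A^0\lten_{S_0}W_1$.
We may instead resolve $W_1$, by the complex whose differentials are alternately $u-ty$ and $u+ty$.
Tensoring this resolution with $A^0$ gives $X^0$, up to signs.
Thus $X^t\cong X^0$ in the derived category of $S_0$, and $\{\tau_{[2,i]}X^0\}$ is small as well.

The map $\mathsf L(U/U')\to Z_i$ is an isomorphism on homology in degrees at most $i$.
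The connecting map $\mathsf L(U/U')\to X[1]$ is one in degrees at least $2$.
Hence $\tau_{[3,i]}Z_i\cong(\tau_{[2,i-1]}X)[1]$ in $\db(A)$.
The remaining homology of $Z_i$ consists of at most two copies of $k$, and Step 1 follows.

\smallskip
{\em Step 2. The family $\{W_2/t^iW_2\}$ is small.}
The maps $b^i:N^i_l\to N^i_{l-i}$ are surjective.
Their kernels form a graded submodule $D^i$ of $N^i$, with
$$
D^i_l=0\quad\text{unless }0<l<2i,\qquad\text{and}\qquad D^i_i=V/t^iV.
$$
There is an exact triangle $\mathsf L(D^i)\to Z_i\to Z_i[i]$, so $\{\mathsf L(D^i)^0\}$ is small by Step 1.
Put $P=\mathsf L(D^i)\otimes_AS_0$.
This is a bounded complex whose terms have the form $S_0/t^cS_0$, so it is perfect over $S_0$.
Both $uP$ and $P/uP$ are isomorphic to $\mathsf L(D^i)^0$, so these complexes $P$ form a small family.
Since $t$ is a nonzerodivisor on $W_2$, we have $P\lten_{S_0}W_2\simeq P/yP$.
This complex has zero differential, and its term of degree $i$ is $W_2/t^iW_2$.
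Now apply \eqref{rule}.

\smallskip
{\em Step 3. The family $\{V/t^iV\}$ is small.}
Let $E^i$ be the kernel of $U/t^iU\to N^i$.
Thus $E^i_l=t^lV/t^iV$ for $0\le l<i$, and $E^i_l=0$ otherwise.
As before, $P=\mathsf L(E^i)\otimes_AS_0$ is perfect over $S_0$.
The complexes $yP$ and $P/yP$ have zero differentials, and their terms have the form $W_2/t^cW_2$.
By Step 2, these complexes $P$ form a small family.
Since $t$ is a nonzerodivisor on $W_1$, we have $P\lten_{S_0}W_1\simeq\mathsf L(E^i)^t$.
So $\{\mathsf L(E^i)^t\}$ is small by \eqref{rule}.
The exact triangles
$$
\mathsf L(E^i)^t\longrightarrow V/t^iV\longrightarrow Z_i^t
$$
and Step 1 complete the proof.
\end{proof}

\begin{theorem}\label{example}
The ring $R$ of Lemma \ref{ring} is a one-dimensional Gorenstein local ring with
$$
\dim\ds(R)<\infty\qquad\text{and}\qquad\dim\db(R)=\infty.
$$
In particular, $\mod R$ has no strong generator.
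\end{theorem}

\begin{proof}
The ring $R$ is Gorenstein of dimension one, because its completion $S$ is.

We first bound the dimension of $\ds(R)$.
Fix $i\ge1$.
For $X\in\db(S)$ the homology of $\kos(t^i,X)$ has finite length, so $\kos(t^i,-)$ defines an exact functor $\db(S)\to\db(R)$.
It sends $S$, $S/uS$ and $k$ to $\kos(t^i,R)$, $\kos(t^i,R/uR)$ and $k\oplus k[1]$, respectively.
Hence it induces a functor $\ds(S)\to\ds(R)$ that maps $\langle S/uS\oplus k\rangle_n$ into $\langle R/uR\oplus k\rangle_{2n}$.
As $V/t^iV$ is a summand of $\kos(t^i,V/t^iV)$, Proposition \ref{small} gives
$$
V/t^iV\in\langle R/uR\oplus k\rangle_{2n}\quad\text{in }\ds(R)\text{ for all }i.
$$

Choose $e$ with $\n^e=0$.
An $R$-module of finite length is an $S$-module, and its $\n$-adic subquotients are direct sums of modules $V/t^iV$.
So it lies in $\langle R/uR\oplus k\rangle_{2ne}$.
A module over the one-dimensional domain $R/\p$ has a free submodule with quotient of finite length.
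Every $R$-module is an extension of two $R/\p$-modules, since $\p^2=0$.
Every object of $\ds(R)$ is a shift of a module, so
$$
\ds(R)=\langle R/\p\oplus R/uR\oplus k\rangle_{4ne+2}.
$$

We turn to $\db(R)$.
Put $F=S_K/uS_K$ and $A_K=K[y]/(y^2)$.
The projection $S\to S_0/(u)=A$ gives ring homomorphisms $A_K\to S_K\to F\to A_K$ whose composite is the identity.
So the identity of the nonzero module $\Ext^m_{A_K}(K,K)$ factors through the change of rings map
\begin{equation}\label{nonzero}
\Ext^m_F(K,K)\longrightarrow\Ext^m_{S_K}(K,K).
\end{equation}
Hence \eqref{nonzero} is nonzero for every $m\ge0$.

Let $f\in\ca^m(R,\p)$.
By Proposition \ref{completion}, $f$ kills the image of $\Ext^m_{S/\p S}(V,V)$ in $\Ext^m_S(V,V)$.
Inverting $t$ and using $\p S_K=uS_K$, we see that $f$ kills the image of \eqref{nonzero}.
So $f$ is not a unit of $S_K$, which means that $f\in\p$.
Thus $\ca(R,\p)=\p$, and Theorem \ref{main} shows that $\dim\db(R)=\infty$ and that $\mod R$ has no strong generator.
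\end{proof}

\begin{rem}
(1) The example has the least possible dimension: by Theorem \ref{sg}, no local example has a singular locus of dimension zero.
Its two formal fibres, $k$ and $F$, are Gorenstein.
Its localization $R_\p=L[u]/(u^2)$ is a hypersurface.\\
(2) Theorem \ref{main} needs no locality hypothesis, but our positive results on $\ds(R)$ allow only finitely many singular maximal ideals.
We do not know whether $\dim\ds(R)<\infty$ implies $\dim\db(R)<\infty$ for every quotient of a non-local regular ring of finite Krull dimension.
\end{rem}

\end{document}
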